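\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{informal}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Rev}{\mathit{Rev}}

\title{Platform Equilibrium: A Short Proof of the\\ Welfare Guarantee under a Fee Cap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Platform Equilibrium} model of Eden, Ma and Parkes, a seller either trades with the buyers she already knows or gives a platform an $\alpha$-fraction of her price in exchange for access to all buyers. Their main theorem states that the price of anarchy of this game is $(2-\alpha)/(1-\alpha)$. Its proof handles pure equilibria by reducing to the case where nobody joins, and mixed equilibria through an auxiliary Bayesian game.

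We show the following. (i) The upper bound follows from one inequality that holds for every set of joining sellers. This covers pure, mixed and coarse correlated equilibria at once. Two buyers and two sellers attain the bound exactly. (ii) With homogeneous goods, a pure equilibrium can be read off from two sorted lists. This gives short proofs of the existence theorem and of the logarithmic welfare bound for an unregulated platform. (iii) The proof of the main theorem carries over to gross-substitutes buyers, a case the original paper leaves open.
\end{abstract}

\section{Introduction}

A delivery or retail platform lets a seller reach buyers she could not otherwise serve, and takes a commission in return. A high commission keeps sellers away, and valuable trades are then lost. Several jurisdictions have responded by capping commissions, which raises the question of how much welfare a cap secures.

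\citet{EMP} answer this question for unit-demand buyers and unit-supply sellers. Sellers decide simultaneously whether to join the platform, and the resulting network clears at its maximum competitive prices. With a fee of at most $\alpha$, every equilibrium attains a $\frac{1-\alpha}{2-\alpha}$-fraction of the optimal welfare, and this is tight.

We first give a short proof of this theorem at full strength. We then turn to homogeneous goods, the subject of the other two headline theorems of that paper, and finally to more general buyers. The proof of the main theorem is contained in Section~\ref{sec:main} and uses nothing from later sections.

\subsection{Results and Techniques}

\paragraph{Welfare under a fee cap.}
In Section~\ref{sec:main} we prove the main result of \citet{EMP}, which is their Theorem~3.

\begin{informal}[Informal Version of Theorems~\ref{thm:main} and~\ref{thm:tight}]
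At a fee $\alpha\in[0,1)$, the optimal welfare is at most $\frac{2-\alpha}{1-\alpha}$ times the expected welfare of any pure, mixed or coarse correlated equilibrium. For each $\alpha$, some market has a pure equilibrium with exactly this ratio.
\end{informal}

Whatever the other sellers do, seller $j$'s gain from joining is at least
\[
(1-\alpha)(v_{ij}-w_i)-w_j \qquad\text{for every buyer } i,
\]
where $v_{ij}$ is $i$'s value for $j$'s good, and $w_i,w_j$ are the values of the trades that $i$ and $j$ currently make. In equilibrium the expected gain is not positive, and summing over an optimal matching gives the bound.

The original proof applies the equilibrium condition first, to the profile where nobody joins. It then needs a modified network for other pure equilibria. For mixed equilibria it needs a Bayesian game, a three-case check that nobody joins in that game, and a second pass through the estimates. We apply the equilibrium condition last, and none of these steps is needed.

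\paragraph{Homogeneous goods.}
Section~\ref{sec:homo} treats markets where each buyer values all goods equally. Let $n$ and $m$ be the numbers of buyers and sellers, and let $H_k=1+\frac12+\dots+\frac1k$.

\begin{informal}[Informal Version of Theorems~\ref{thm:pure} and~\ref{thm:log}]
With homogeneous goods, a pure equilibrium exists at every fee and can be computed in polynomial time. If the platform chooses the fee and the equilibrium to maximize revenue, the price of anarchy is at most $1+H_{\min\{n,m\}}$.
\end{informal}

These are the positive parts of Theorems~1 and~2 of \citet{EMP}, with a different algorithm and an explicit constant. One greedy matching yields a supply curve and a demand curve, and an equilibrium lies where they cross after the fee is deducted.

\paragraph{Generalizations.}
Section~\ref{sec:general} extends the fee-cap bound to gross-substitutes buyers, one of the future directions listed by \citet{EMP}.

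\subsection{Related Work}

The closest work is \citet{EMP}, which also forms Chapter~2 of the dissertation of \citet{Ma}. We know of no other written proof of its main theorem. Two ingredients of our proof come from its analysis of pure equilibria: matching a seller to a new buyer at the cost of two existing trades, and bounding her price by the value of her trade. We combine them into an inequality that makes no reference to equilibrium. Proving such an inequality at every profile and then averaging is the smoothness method of \citet{Roughgarden}.

The constant is familiar from the valid utility games of \citet{Vetta}. If welfare is monotone submodular and each player receives a $\gamma$-fraction of her marginal contribution, then equilibria attain a $\gamma/(1+\gamma)$-fraction of the optimum; see \citet[Section~2.1]{BSTV}. Taking $\gamma=1-\alpha$ offers another route to the upper bound. That route needs the submodularity of maximum-weight matching in the set of sellers \citep{Shapley}, applied to a market with on-platform and off-platform copies of each seller. Our proof needs neither that theorem nor the copies.

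For homogeneous goods, \citet{EMP} analyze an iterative algorithm using the opportunity paths of \citet{KM}. We use instead the classical greedy matching of \citet{Gale}. Converting revenue into welfare by a harmonic sum is taken from \citet{EMP}, and \citet{DGMP} prove a related logarithmic bound for a platform that chooses links. The accounting in Section~\ref{sec:general} follows the analysis of local search for submodular maximization by \citet{FNW}.

\section{Preliminaries}

A market has a set $B$ of $n$ buyers and a set $S$ of $m$ sellers, each with one good. Buyer $i$ wants at most one good and has value $v_{ij}\ge0$ for that of seller $j$. A bipartite graph $G$ records which pairs can trade without the platform. When the sellers in $P\subseteq S$ join the platform, each of them becomes linked to every buyer, and we call the resulting graph $G(P)$. We write $P+j$ for $P\cup\{j\}$ and $P-j$ for $P\setminus\{j\}$.

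Let $W(P)$ be the maximum total value of a matching in $G(P)$, and let $W_{-j}(P)$ be the same maximum after seller $j$ is deleted. The \emph{optimal welfare} is $W^\star=W(S)$.

Nonnegative prices are \emph{competitive} for $G(P)$ if they support some matching of $G(P)$. This means that each buyer gets a best option among her linked goods and buying nothing, and that unsold goods have price zero. The only outside result used for the main theorem is the standard formula for the largest such prices, which is also the starting point of \citet{EMP}.

\begin{theorem}[\citealp{Leonard,GS}]
Competitive prices exist, and any matching they support has value $W(P)$. There is a coordinate-wise largest competitive price vector, given by
\begin{equation}\label{eq:price}
p_j(P)=W(P)-W_{-j}(P).
\end{equation}
\end{theorem}

Note that $W_{-j}(P)$ does not depend on whether $j$ belongs to $P$.

\subsection{Platform Equilibrium}

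The market clears at the prices \eqref{eq:price}. At fee $\alpha\in[0,1]$, seller $j$ has utility $u_j(P)=(1-\alpha)p_j(P)$ if $j\in P$, and $u_j(P)=p_j(P)$ otherwise. The platform's revenue is $\alpha\sum_{j\in P}p_j(P)$.

\begin{definition}
A random set $P\subseteq S$ is a \emph{coarse correlated equilibrium} if, for every seller $j$,
\[
\E[u_j(P)]\ge \E[u_j(P+j)] \qquad\text{and}\qquad \E[u_j(P)]\ge \E[u_j(P-j)].
\]
It is a \emph{mixed Platform Equilibrium} if, in addition, sellers join independently, and a \emph{pure Platform Equilibrium} if $P$ is deterministic.
\end{definition}

\section{Main Result: Market Efficiency under a Fee Cap}\label{sec:main}

\subsection{One Bound for All Equilibria}

\begin{theorem}\label{thm:main}
At fee $\alpha\in[0,1)$, every coarse correlated equilibrium $P$, and hence every pure or mixed Platform Equilibrium, satisfies
\[
W^\star\le\frac{2-\alpha}{1-\alpha}\,\E[W(P)].
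\]
\end{theorem}

\begin{proof}
For each set $P$, fix a maximum-value matching of $G(P)$. Let $w_i=w_i(P)$ and $w_j=w_j(P)$ be the values of the trades that buyer $i$ and seller $j$ make in it, or $0$ if they make none. Then $\sum_{i\in B}w_i=\sum_{j\in S}w_j=W(P)$. Deleting $j$ and her trade shows that $p_j(P)\le w_j$.

Take any buyer $i$ and seller $j$. In $G(P+j)$ we may cancel their trades and match them to each other, so by \eqref{eq:price},
\[
p_j(P+j)-p_j(P)=W(P+j)-W(P)\ge v_{ij}-w_i-w_j.
\]
Since $u_j(P)\le p_j(P)$, it follows that
\begin{equation}\label{eq:key}
\begin{aligned}
u_j(P+j)-u_j(P)&\ge(1-\alpha)\bigl(p_j(P+j)-p_j(P)\bigr)-\alpha\,p_j(P)\\
&\ge(1-\alpha)(v_{ij}-w_i)-w_j.
\end{aligned}
\end{equation}
In equilibrium the left side has expectation at most $0$, so $v_{ij}\le \E[w_i]+\E[w_j]/(1-\alpha)$. Summing over the pairs of a matching of value $W^\star$ gives $W^\star\le\E[W(P)]+\E[W(P)]/(1-\alpha)$.
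\end{proof}

The proof uses only two facts about utilities: $u_j(P)\le p_j(P)$ and $u_j(P+j)\ge(1-\alpha)p_j(P+j)$. The bound therefore holds at every fee below a cap $\alpha$, whichever equilibrium is selected. It also holds if off-platform sellers receive competitive prices below the maximum ones, as \citet{EMP} allow.

\subsection{Tight Instance}

The following market is a smaller version of the three-seller example of \citet{EMP}.

\begin{theorem}\label{thm:tight}
For each $\alpha\in[0,1)$, some market with two buyers and two sellers has a pure Platform Equilibrium $P$ with $W^\star/W(P)=\frac{2-\alpha}{1-\alpha}$.
\end{theorem}

\begin{proof}
Let $R=\frac{2-\alpha}{1-\alpha}\ge2$. Link buyer $1$ to seller $1$ and buyer $2$ to seller $2$, and set $v_{11}=v_{22}=1$ and $v_{12}=v_{21}=R$. For either seller $j$ we have $W(\emptyset)=2$, $W(\{j\})=R$ and $W_{-j}(\emptyset)=1$. She earns $1$ by staying off and $(1-\alpha)(R-1)=1$ by joining. So $P=\emptyset$ is an equilibrium, with welfare $2$, while $W^\star=2R$.
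\end{proof}

This completes the proof of the main theorem.

\section{Homogeneous-Goods Markets}\label{sec:homo}

In this section $v_{ij}=v_i$ for all $j$. For a matching $N$ and $x\ge0$, let $h_N(x)$ count the buyers of value above $x$ that $N$ serves. The value of $N$ is $\val(N)=\int_0^\infty h_N(x)\,dx$.

Build a matching $M$ of $G$ by inserting buyers in order of decreasing value, applying augmenting paths after each insertion until none remains. A matching with no augmenting path has maximum size \citep{Berge}, and augmenting never unmatches a buyer. Hence
\begin{equation}\label{eq:greedy}
h_N(x)\le h_M(x)\qquad\text{for every matching $N$ of $G$ and every $x\ge0$.}
\end{equation}

Let $a_j$ be the value of seller $j$'s partner in $M$, or $0$ if she has none, and number the sellers so that $a_1\le\dots\le a_m$. Let $b_1\ge b_2\ge\cdots$ be the values of the buyers that $M$ leaves out, padded with zeros. Set $a_0=0$ and $a_{m+1}=b_0=\max_i v_i$.

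Write $[k]=\{1,\dots,k\}$ for $0\le k\le m$. Let $M_k$ be the matching of $G([k])$ in which the sellers $j>k$ keep their partners, while the sellers in $[k]$ serve the buyers $b_1,\dots,b_k$, as far as these exist.

\subsection{Existence of a Pure Platform Equilibrium}

The next lemma bounds welfare by assigning a value $t$ to each off-platform seller and a value $t'$ to each on-platform seller.

\begin{lemma}\label{lem:two}
Let $t\in[a_k,a_{k+1}]$ and $t'\in[b_{k+1},b_k]$ with $t\le t'$. Put any $r$ sellers on the platform, keep $s$ others off it, and delete the rest. Every matching $N$ of this market satisfies
\[
\val(N)\le\val(M_k)+(r-k)\,t'+\bigl(s-(m-k)\bigr)\,t.
\]
In particular, $W([k])=\val(M_k)$.
\end{lemma}

\begin{proof}
We bound $h_N(x)-h_{M_k}(x)$ on three ranges.
\begin{itemize}
\item For $x<t$, we have $h_{M_k}(x)=m$ and $h_N(x)\le r+s$. The difference is at most $r+s-m$.
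\item For $t\le x<t'$, we have $h_{M_k}(x)=h_M(x)+k$, since $a_k\le x<b_k$. The off-platform trades of $N$ form a matching of $G$, so $h_N(x)\le h_M(x)+r$ by \eqref{eq:greedy}. The difference is at most $r-k$.
\item For $x\ge t'$, the matching $M_k$ serves every buyer of value above $x$. The difference is at most $0$.
\end{itemize}
Integrating gives $\val(N)-\val(M_k)\le(r+s-m)t+(r-k)(t'-t)$, as claimed.
\end{proof}

\begin{theorem}\label{thm:pure}
Let $\alpha\in[0,1]$, and let $k\in\{0,\dots,m\}$ satisfy
\begin{equation}\label{eq:cross}
a_k\le(1-\alpha)b_k\qquad\text{and}\qquad(1-\alpha)b_{k+1}\le a_{k+1}.
\end{equation}
Then $P=[k]$ is a pure Platform Equilibrium, and each seller in $P$ has price $b_k$. Such a $k$ exists and can be found in polynomial time.
\end{theorem}

\begin{proof}
The first inequality holds for $k=0$, and the largest $k\le m$ for which it holds also satisfies the second. Finding it takes only the matching $M$ and sorting.

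Let $j\in P$. Lemma~\ref{lem:two} with $t=a_k$ and $t'=b_k$ gives
\[
W_{-j}(P)\le W(P)-b_k\qquad\text{and}\qquad W(P-j)\le W(P)-b_k+a_k.
\]
The first bound is an equality, because the other sellers in $P$ can serve $b_1,\dots,b_{k-1}$. Hence $p_j(P)=b_k$ and $p_j(P-j)\le a_k\le(1-\alpha)b_k$, so $j$ does not gain by leaving.

Let $j\notin P$. By \eqref{eq:cross}, we can choose $t\in[a_k,a_{k+1}]$ and $t'\in[b_{k+1},b_k]$ with $t=(1-\alpha)t'$. Lemma~\ref{lem:two} gives $W_{-j}(P)\le W(P)-t$ and $W(P+j)\le W(P)+t'-t$. That is, $p_j(P)\ge t$ and $p_j(P+j)\le p_j(P)+t'-t$. Since $(1-\alpha)(t'-t)=\alpha t$,
\[
(1-\alpha)p_j(P+j)\le(1-\alpha)p_j(P)+\alpha t\le p_j(P),
\]
so $j$ does not gain by joining.
\end{proof}

\subsection{Market Efficiency without a Cap}

\begin{theorem}\label{thm:log}
Suppose the platform chooses a fee and a pure or mixed Platform Equilibrium $P$ to maximize its expected revenue. Then $W^\star\le(1+H_{\min\{n,m\}})\,\E[W(P)]$.
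\end{theorem}

\begin{proof}
Let $\Rev^\star$ be the maximum revenue. The indices $k\in[m]$ with $a_k<b_k$ form an initial segment $[K]$, where $K\le\min\{n,m\}$. For $k\in[K]$, the fee $\alpha=1-a_k/b_k$ satisfies \eqref{eq:cross}, so Theorem~\ref{thm:pure} gives $\Rev^\star\ge\alpha k b_k=k(b_k-a_k)$.

The optimal welfare is the sum of the $m$ largest values, which are $b_1,\dots,b_K,a_{K+1},\dots,a_m$. Therefore
\[
W^\star=\val(M)+\sum_{k=1}^K(b_k-a_k)\le W(\emptyset)+H_{\min\{n,m\}}\Rev^\star.
\]
Finally, $W(\emptyset)\le\E[W(P)]$ because joining only adds links, and $\Rev^\star\le\E[W(P)]$ because no price exceeds the value of its trade.
\end{proof}

The harmonic example of \citet{EMP} shows that this is tight up to the additive $1$. Take no links and $v_i=1/i$. No set of sellers yields revenue above $1$. At fee $1$, a single joining seller is an equilibrium with revenue and welfare $1$, while $W^\star=H_{\min\{n,m\}}$.

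\section{Generalizations}\label{sec:general}

Now let buyer $i$ have a monotone submodular valuation $V_i$ on sets of goods, with $V_i(\emptyset)=0$. An allocation in $G(P)$ gives the buyers disjoint sets of goods to which they are linked. Define $W(P)$ and $W_{-j}(P)$ by maximizing over allocations, and define prices by \eqref{eq:price}.

This setting includes gross-substitutes buyers in a market that clears at maximum competitive prices. Indeed, \citet{GS} show that monotone gross-substitutes valuations are submodular, and that with such buyers \eqref{eq:price} is the largest competitive price vector. Ignoring the goods to which a buyer is not linked preserves the gross-substitutes property.

\begin{theorem}
Theorem~\ref{thm:main} holds for monotone submodular buyers with prices \eqref{eq:price}.
\end{theorem}

\begin{proof}
For each $P$, fix an optimal allocation $(A_i)$ of $G(P)$. Let $w_j$ be the value that the owner of good $j$ loses if it is taken away, or $0$ if it is unsold. Then $p_j(P)\le w_j$, and submodularity gives $\sum_jw_j\le W(P)$.

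Let $g_{ij}=V_i(A_i+j)-V_i(A_i)$. Moving good $j$ to buyer $i$ shows that $W(P+j)-W(P)\ge g_{ij}-w_j$. As in \eqref{eq:key},
\[
u_j(P+j)-u_j(P)\ge(1-\alpha)g_{ij}-w_j.
\]
Fix an allocation $(A_i^\star)$ of value $W^\star$. Submodularity and monotonicity give $\sum_{j\in A_i^\star}g_{ij}\ge V_i(A_i^\star)-V_i(A_i)$. Summing the display over all pairs with $j\in A_i^\star$ and taking expectations yields
\[
0\ge(1-\alpha)\bigl(W^\star-\E[W(P)]\bigr)-\E[W(P)].\qedhere
\]
\end{proof}

\section{Conclusion and Future Directions}

The welfare guarantee under a fee cap follows from averaging inequality \eqref{eq:key}, which bounds what one seller gains by joining. We close with two questions.
\begin{enumerate}
\item As in \citet{EMP}, tightness refers to the worst equilibrium at a given fee. In Theorem~\ref{thm:tight}, a platform with $\alpha>0$ would prefer the equilibrium in which both sellers join. What is the exact ratio under a cap when the platform selects the equilibrium?
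\item Our argument uses that a seller's price equals her marginal contribution. This can fail for the total revenue of a seller with several goods. What guarantee holds for such sellers?
\end{enumerate}

\end{document}
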